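\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\date{}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\centerline{\sc An exact criterion for uniqueness of steady states}

\vskip .1in

\centerline{\sc in networks of anharmonic oscillators}

\vspace*{0.3cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} We find a necessary and sufficient condition for a network of oscillators of
Fermi--Pasta--Ulam or $\varphi^4$ type, on any finite connected graph and with any nonempty set of heat baths,
to have at most one steady state for every choice of temperatures. The only obstruction is exact
synchronization of groups of oscillators. For equal temperatures we list all steady states.

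\vspace*{0.2cm}

\section{Introduction}

This paper answers the question of which networks of anharmonic oscillators, coupled to heat baths at some
of their vertices, can have more than one steady state. The noise may act on a single oscillator,
and H\"ormander's condition is not assumed.

Consider a connected graph with vertices $1,\ldots,n$ and a nonempty set $B$ of vertices, called baths.
The vertex $v$ has mass $m_v>0$, position $q_v\in\R$ and velocity $u_v\in\R$. The energy is
$$
H(q,u)=\frac12\sum_v m_vu_v^2+W(q),\qquad
W(q)=\sum_vU_v(q_v)+\sum_{v<w}V_{vw}(q_v-q_w).
$$
The pinning potentials $U_v$ and the springs $V_{vw}$ are real analytic on $\R$.
We put $V_{wv}(s)=V_{vw}(-s)$, and $V_{vw}=0$ if $v$ and $w$ are not adjacent. We assume that
\begin{equation}\label{conf}
\liminf_{|q|\to\infty}W(q)/|q|>0 .
\end{equation}
Let $a_v(q)=-m_v^{-1}\partial_{q_v}W(q)$. Every bath $b$ has a friction coefficient $\gamma_b>0$ and
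a temperature $T_b>0$. The network evolves as the diffusion process on $\R^{2n}$ with generator
$$
L=X_0+\sum_{b\in B}\frac{\gamma_bT_b}{m_b}\,\partial_{u_b}^2,\qquad
X_0=\langle u,\nabla_q\rangle+\langle a(q),\nabla_u\rangle-\sum_{b\in B}\gamma_bu_b\partial_{u_b}.
$$
Since $LH\le\sum_b\gamma_bT_b$, there is no explosion. We write $P(t,z,\cdot)$, where $z=(q,u)$,
for the transition probabilities.

A steady state is a probability solution of the stationary Kolmogorov equation $L^*\mu=0$, that is,
a probability measure $\mu$ with $\int Lf\,d\mu=0$ for all $f\in C_0^\infty(\R^{2n})$.
By Echeverr\'\i a's theorem \cite[Theorem 4.9.17]{EK}, such a measure is the marginal of a stationary
solution of the martingale problem for $L$. That problem is well posed, so the steady states are
exactly the invariant probability measures of the process.

For harmonic networks uniqueness is decided by linear algebra: it fails exactly when some normal mode
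vanishes at all baths (see \cite{EZ} and \cite{MNV}; perturbations of controllable harmonic networks are treated in \cite{R}).
For anharmonic chains uniqueness was established by Eckmann, Pillet and Rey-Bellet \cite{EPR};
see also \cite{Ca} and \cite{RT}.
For general anharmonic networks two kinds of sufficient conditions are known.
Cuneo, Eckmann, Hairer and Rey-Bellet \cite{CEHR} require that all vertices can be reached from $B$
by the following rule: a reached vertex with exactly one unreached neighbour reaches that neighbour.
Cuneo and Eckmann \cite{CE} consider scalar oscillators with polynomial springs, as we do.
They can also distinguish several neighbours, provided that these are attached to the reached set
in different ways, or by forces that are inequivalent modulo translations.

Both conditions are local. For a rectangular piece of the square lattice with identical springs, heated at a corner,
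both stop at the first step. As far as we know, uniqueness was open even for this network,
and no necessary and sufficient condition was available for anharmonic networks on general graphs.
Some condition is certainly needed.

\begin{example}\label{ex0}\rm
Let $n=3$ and $B=\{1\}$. Let two identical oscillators $2$ and $3$ be attached to the vertex $1$ by identical
springs. The subspace $\{q_2=q_3,\ u_2=u_3\}$ is invariant. The density $e^{-H/T_1}$,
taken with respect to Lebesgue measure on this subspace or on $\R^6$ and normalized, gives two different steady states.
If all potentials are quadratic, the energy of the mode $q_2-q_3$ is conserved, and there is
a continuum of extreme steady states. For quartic springs our results show that there are just the two above.
\end{example}

We prove that subspaces of this kind are the only source of non-uniqueness.
They need not come from symmetries, and whether they exist depends on the whole graph.
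They are the synchrony subspaces familiar from coupled cell systems \cite{SGP}.
In the control theory of linear networks the corresponding partitions are known to obstruct
controllability \cite{MEB}, but for linear networks there are other obstructions as well (see Example \ref{grid}).

The usual method is to produce all coordinate vector fields, one after another, from brackets of $X_0$ and $\partial_{u_b}$
on the whole phase space. We work instead on a single orbit of these vector fields, and call two oscillators equivalent
if the difference of their positions is constant on that orbit. An algebraic argument shows that
the equivalence classes can then be moved independently, so the orbit is open in a synchrony subspace.
The argument uses the symmetric product of vector fields from the control theory of mechanical systems \cite{LM}.
To pass from orbits to measures we use conservation of phase volume, as in \cite{H05} and \cite{Lo}.
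We then double the variables, in the spirit of the coupling proof of Doob's theorem in \cite{KS}.

We do not prove existence of steady states at unequal temperatures. This is a separate problem, which concerns
the dissipation of large energies (see \cite{CEHR}, \cite{H09}, and \cite{HM}).
Accordingly, for unequal temperatures our statements have the form ``at most one'', as in \cite{CE}.

The results are stated and illustrated in Section 2 and proved in Section 3.

\section{Main results}

We consider two classes of networks.

\vskip .05in
(A) Every spring on an edge is a polynomial of even degree at least $4$ with positive leading coefficient.
The degrees may depend on the edge.

\vskip .05in
(B) Every spring on an edge is a quadratic polynomial with positive leading coefficient, and the $U_v$
are polynomials of a common degree $2k\ge4$ with leading coefficients $c_v>0$.

\vskip .05in
Class (A) contains the pinned Fermi--Pasta--Ulam model, and class (B) contains the $\varphi^4$ model.
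Put $\rho_v=1$ in case (A) and $\rho_v=(c_v/m_v)^{1/(2k-2)}$ in case (B).
We write $1_C\in\R^n$ for the indicator of a set $C$ of vertices, and $e_v=1_{\{v\}}$.

Take a partition of the vertices in which every bath forms a class by itself, and let
$$
M_0=\{\xi\in\R^n\colon \rho_v\xi_v=\rho_w\xi_w \hbox{ whenever $v$ and $w$ are in the same class}\}.
$$
A translate $M$ of $M_0$ is called a {\it pattern} if $a(q)\in M_0$ for all $q\in M$.
The fields $X_0$ and $\partial_{u_b}$ are then tangent to $TM=M\times M_0$.
The partition into single vertices gives the {\it trivial} pattern $\R^n$.

Each partition gives at most one pattern. To see this in case (A), fix a class $C$ and a vertex $c\in C$.
The differences $\theta_v=q_v-q_c$, $v\in C$, are constant on $M$. For $w\notin C$ the derivative of $a_w$ in the
direction $1_C$ equals $\Phi_w(q_w-q_c)$ on $M$, where
\begin{equation}\label{Phi}
\Phi_w(s)=\frac1{m_w}\sum_{v\in C}V_{wv}''(s-\theta_v).
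\end{equation}
If $w$ has a neighbour in $C$, then $\Phi_w$ is a polynomial of degree at least $2$, because the leading terms cannot cancel.
Otherwise $\Phi_w=0$. For $w,w'$ in a class $D\ne C$, differentiating the identity $a_w=a_{w'}$ on $M$ gives
\begin{equation}\label{shift}
\Phi_w(s)=\Phi_{w'}(s+q_{w'}-q_w)\quad\hbox{for all } s\in\R .
\end{equation}
A nonconstant polynomial is not periodic. Hence the differences inside $C$ determine the differences inside
every adjacent class. Starting from a bath, we determine $M$.

In case (B) we pass to the coordinates $\rho_vq_v$, $\rho_vu_v$, keeping the notation $q_v$, $u_v$. Then
\begin{equation}\label{B}
a_v(q)=-f_v(q_v)+\sum_{w\neq v}\kappa_{vw}q_w .
\end{equation}
Here the $f_v$ are polynomials of degree $2k-1$ with the same leading coefficient, $\kappa_{vw}>0$ on edges,
and $\kappa_{vw}=0$ otherwise. For $w,w'$ in a class $D$, differentiating $a_w=a_{w'}$ twice in the direction $1_D$
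gives $f_w''(q_w)=f_{w'}''(q_{w'})$ on $M$. This again determines $q_{w'}-q_w$.

In particular, there are finitely many patterns. For each of them put
$$
\Omega_M=TM\setminus\bigcup_{M'\subsetneq M}TM',
$$
where the union is over the patterns strictly contained in $M$. We denote the total variation norm by $\|\cdot\|$.

\begin{theorem}\label{th1}
Assume {\rm(A)} or {\rm(B)}. The sets $\Omega_M$ form a finite partition of $\R^{2n}$,
and the process never leaves the set in which it starts. Moreover:

{\rm(i)} Each $\Omega_M$ carries at most one steady state $\mu_M$. If $\mu_M$ exists, then its support is $TM$,
it has a smooth density on $\Omega_M$ with respect to Lebesgue measure on $TM$, and
$$
\lim_{t\to\infty}\|P(t,z,\cdot)-\mu_M\|=0\quad\hbox{for every } z\in\Omega_M .
$$

{\rm(ii)} Every steady state is a convex combination of those $\mu_M$ that exist.

{\rm(iii)} If all temperatures equal $T$, in particular if there is only one bath, then every $\mu_M$ exists,
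and its density is proportional to $e^{-H/T}$.

Consequently, the network has at most one steady state for every choice of temperatures if and only if
it has no nontrivial pattern.
\end{theorem}

For identical oscillators the criterion involves only the graph and the set $B$.
A partition is called {\it almost equitable} if, for any two distinct classes $C$ and $D$,
all vertices of $D$ have the same number of neighbours in $C$.

\begin{corollary}\label{cor}
Let $m_v=1$, $U_v=U$, and $V_{vw}=V$ on all edges. Suppose that $U$ and $V$ are nonconstant polynomials of even degree
with positive leading coefficients, not both quadratic, and that $V(-s)=V(s)$.
Let $N$ be the number of almost equitable partitions in which every bath forms a class by itself.
Then there are at most $N$ extreme steady states, and exactly $N$ if the temperatures are equal.
\end{corollary}

\begin{proof}
Such a partition gives the pattern $M=M_0$, because $V'(0)=0$. Conversely, let $M$ be a pattern, and let
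$n_C(w)$ be the number of neighbours of $w$ in a class $C$. In case (A), if the differences inside $C$ vanish, then
$\Phi_w=n_C(w)V''$. By (\ref{shift}), $n_C$ is constant on every other class, and the differences vanish
inside every adjacent class. We conclude by induction, starting from a bath. In case (B) all $f_w''$ coincide,
so the differences inside classes vanish. Differentiating $a_w=a_{w'}$ in the direction $1_C$ then gives $n_C(w)=n_C(w')$.
It remains to apply Theorem \ref{th1}.
\end{proof}

The condition $N=1$ can be checked in polynomial time. Start from the partition whose classes are the individual
baths and the set of all other vertices. Split classes according to the numbers of neighbours in the other classes
for as long as possible. Every partition counted by $N$ refines all partitions that appear, and the last one is
almost equitable. So $N=1$ exactly when the procedure ends with single vertices.

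\begin{example}\label{grid}\rm
In the setting of Corollary \ref{cor}, take the grid $\{0,\ldots,N_1\}\times\{0,\ldots,N_2\}$, where $N_1,N_2\ge1$,
with one bath at $(0,0)$. {\it If $N_1\ne N_2$, the Gibbs measure is the only steady state, and it attracts every initial condition.
If $N_1=N_2$, there are exactly two extreme steady states.}

Indeed, consider a partition counted by $N$. By induction on the distance to the bath, both this distance and
the number of shortest paths to the bath are constant on classes. For the vertex $(i,j)$ they equal $i+j$ and $\binom{i+j}{i}$,
so its class is contained in $\{(i,j),(j,i)\}$. Call a vertex paired if its class has two elements.
Let $(i,j)$ be paired, and let $(i',j')$ be a neighbour lying strictly on the same side of the diagonal.
Then $(j,i)$ has a neighbour in the class of $(i',j')$. This neighbour cannot be $(i',j')$, so $(i',j')$ is paired.
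The vertices on each side of the diagonal form a connected set. Hence either no vertex is paired,
or all vertices off the diagonal are. The second case occurs exactly when $N_1=N_2$.

Adding baths can only remove patterns. So for $N_1\ne N_2$ there is at most one steady state for any temperatures
and any set of baths containing a corner.

Anharmonicity is essential here. The graph Laplacian of the $2\times3$ grid has the double eigenvalue $3$,
and hence an eigenvector vanishing at the bath. For quadratic $U$ and $V$ the energy of this mode is conserved, and
there are infinitely many extreme steady states.
\end{example}

\begin{example}\rm
Take any graph with at least two vertices, and add one bath joined to all of them.
The partition into the bath and the rest is almost equitable. So in the setting of Corollary \ref{cor}
uniqueness fails, even if the graph has no symmetry.

In the opposite direction, consider any network of class (A). A nontrivial pattern has a class $D$ with at least two
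elements that is adjacent to a one-point class $\{c\}$. By (\ref{shift}), all $w\in D$ are neighbours of $c$, and the functions
$V''_{wc}/m_w$ are translates of each other. So there is at most one steady state whenever no two springs
at the same vertex are related in this way. This is a condition of the type introduced in \cite{CE}.
\end{example}

If a null set of initial conditions is ignored, no condition on the connected graph is needed, and the springs need not be polynomials.

\begin{theorem}\label{th2}
Suppose that no spring on an edge is a polynomial of degree at most $3$. Then there is an invariant open set
$\Omega\subset\R^{2n}$ of full Lebesgue measure that carries at most one steady state $\mu$.
If $\mu$ exists, then $\|P(t,z,\cdot)-\mu\|\to0$ for all $z\in\Omega$.
In particular, a single bath brings the network to the Gibbs measure from almost every initial condition.
The same holds for rotors, that is, for $q\in(\R/2\pi\mathbb Z)^n$ with periodic analytic potentials
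and nonconstant springs on all edges, condition {\rm(\ref{conf})} being omitted.
\end{theorem}

Both theorems rest on a description of the orbits of the family of vector fields
\begin{equation}\label{fam}
\partial_t+X_0,\qquad \partial_{u_b}\quad(b\in B)
\end{equation}
on $\R\times\R^{2n}$. The orbit of a point is the set reached from it by following these fields forwards and
backwards finitely many times. By the theorem of Nagano and Sussmann \cite{N}, \cite{S}, every orbit of a family of
analytic fields is a connected immersed analytic submanifold, and its tangent space at each point is spanned by
the fields and their iterated brackets.

\begin{theorem}\label{main}
{\rm(i)} Under {\rm(A)} or {\rm(B)}, the orbits of {\rm(\ref{fam})} are exactly the sets $\R\times\Omega_M$.
In particular, the parabolic H\"ormander condition fails exactly on the union of the spaces $TM$ over the nontrivial patterns.

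{\rm(ii)} If no spring on an edge is a polynomial of degree at most $3$, there is exactly one open orbit.
It has the form $\R\times\Omega$, and the complement of $\Omega$ lies in a locally finite union of affine
subspaces of codimension $2$.

Condition {\rm(\ref{conf})} is not needed for these assertions.
\end{theorem}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
{\it Step 1.} We begin with an algebraic fact. Products of tuples of functions are taken componentwise.

{\it Let $F=(F_1,\ldots,F_r)$ consist of pairwise distinct analytic functions on $\R$, none of which is affine.
Let $\mathcal S(F)$ be the smallest linear space of $r$-tuples that contains $F$ and is closed under the operations
$G\mapsto G'$ and $(G,K)\mapsto(GK)'$. Then $\{G(0)\colon G\in\mathcal S(F)\}=\R^r$.}

Let $\lambda\in\R^r$ be orthogonal to all the vectors $G(0)$. Since $\mathcal S(F)$ is closed under differentiation,
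analyticity gives $\langle\lambda,G\rangle\equiv0$ for all $G\in\mathcal S(F)$.
Let $\mathcal N$ be the linear span of the products $KJ$ with $K,J\in\mathcal S(F)$.
The derivative of each $\Psi\in\mathcal N$ lies in $\mathcal S(F)$, so $\langle\lambda,\Psi\rangle$ is constant.
The identity
$$
2G'KJ=(GK)'J+(GJ)'K-(KJ)'G
$$
shows that $\mathcal N$ is stable under multiplication by $G'$ for every $G\in\mathcal S(F)$.
In particular, for every real $\varepsilon$ it is stable under multiplication by
$$
R=F'+\varepsilon(F^2)'' .
$$

We can choose $\varepsilon$ so that the components of $R$ are nonconstant and pairwise distinct.
Indeed, $R_i'\equiv0$ for at most one $\varepsilon$, because $F_i''\not\equiv0$.
Suppose that $i\neq j$ and $R_i=R_j$ for two values of $\varepsilon$. Then $F_i=F_j+c$ with a constant $c\neq0$, and
$0=(F_i^2-F_j^2)''=2cF_j''$, which is false.

For every $l\ge0$ we have $R^lF^2\in\mathcal N$. Hence all moments of the signed measure
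$$
\nu_s=\sum_{i=1}^r\lambda_iF_i(s)^2\,\delta_{R_i(s)}
$$
are independent of $s$. Finitely supported measures with equal moments coincide, so $\nu_s=\nu_0$ for all $s$.
For $s$ outside a discrete set, the numbers $R_i(s)$ are distinct and the numbers $F_i(s)$ are nonzero.
If $\lambda_i\ne0$, then for all such $s$ the point $R_i(s)$ belongs to the finite support of $\nu_0$.
This is impossible, since $R_i$ is not constant. Thus $\lambda=0$, as required.

\vskip .05in
{\it Step 2.} Fix an orbit $O$. The smooth vector fields on $\R\times\R^{2n}$ that are tangent to $O$ at all its points
are closed under brackets, sums, and multiplication by functions. Among them are the fields $\partial_{u_b}$, and hence also
$$
Y=\partial_t+\langle u,\nabla_q\rangle+\langle a(q),\nabla_u\rangle .
$$
For an analytic map $\xi\colon\R^n\to\R^n$ put $\widehat\xi=\langle\xi(q),\nabla_u\rangle$.
Let $\mathcal T$ be the set of all $\xi$ for which $\widehat\xi$ is tangent to $O$.
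It is a module over the analytic functions of $q$, and it contains $e_b$ for $b\in B$.
Whether $\xi$ belongs to $\mathcal T$ depends only on the values of $\xi$ on $O$.
Writing $\partial_\eta$ for the derivative in the direction $\eta$, we have
\begin{equation}\label{br}
[\widehat\xi,Y]=\langle\xi,\nabla_q\rangle-\Bigl\langle\sum_v u_v\partial_{q_v}\xi,\nabla_u\Bigr\rangle,\qquad
[\widehat\eta,[\widehat\xi,Y]]=-\langle\partial_\eta\xi+\partial_\xi\eta,\nabla_u\rangle .
\end{equation}
For constant $\xi$ we also have $[[\widehat\xi,Y],Y]=\langle\partial_\xi a,\nabla_u\rangle$.
This gives two rules:
\begin{gather}
\xi,\eta\in\mathcal T\quad\Longrightarrow\quad\partial_\eta\xi+\partial_\xi\eta\in\mathcal T,\label{r1}\\
\xi\in\mathcal T\hbox{ is constant}\quad\Longrightarrow\quad\partial_\xi a\in\mathcal T.\label{r2}
\end{gather}
By (\ref{r1}), $\mathcal T$ is closed under differentiation in the direction of any of its constant elements.

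\vskip .05in
{\it Step 3.} We prove the following alternative.

{\it Let $D_1,\ldots,D_r$ be disjoint sets of vertices. Let $s_1,\ldots,s_r$ be linear functions on $\R^n$ with
$s_i(1_{D_j})=\delta_{ij}$, and suppose that some constant $\eta\in\mathcal T$ satisfies $s_i(\eta)=1$ for all $i$.
Suppose that
$$
\sum_{i=1}^rF_i(s_i(q))\,1_{D_i}\in\mathcal T,
$$
where the $F_i$ are analytic and not affine. Then either $1_{D_i}\in\mathcal T$ for all $i$, or for some $i\ne j$
the function $s_i-s_j$ is constant on $O$, with value in the set
$Z_{ij}=\{\tau\colon F_i(\cdot+\tau)=F_j\}$.}

For a tuple $G$ put $\xi_G(q)=\sum_iG_i(s_i(q))1_{D_i}$. Then
$$
\partial_\eta\xi_G=\xi_{G'},\qquad \partial_{\xi_K}\xi_G+\partial_{\xi_G}\xi_K=\xi_{(GK)'} .
$$
By (\ref{r1}), $\xi_G\in\mathcal T$ for all $G\in\mathcal S(F)$.
Each $Z_{ij}$ is empty or is a coset of the group of periods of $F_j$, so it is closed and discrete.
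Suppose that the second possibility does not hold. A nonconstant analytic function on the connected manifold $O$ has
nowhere dense level sets. Hence the points of $O$ at which $s_i(q)-s_j(q)\notin Z_{ij}$ for all $i\neq j$ are dense in $O$.

At such a point the functions $F_i(s_i(q)+\cdot)$ are pairwise distinct. The operations defining $\mathcal S(F)$
commute with translations of the individual components. So, by Step 1, the vectors $\xi_G(q)$ fill the linear span of
$1_{D_1},\ldots,1_{D_r}$. Thus every field $\widehat{1_{D_i}}$ is tangent to $O$ on a dense set, and by continuity everywhere.

\vskip .05in
{\it Step 4.} Assume (A) or (B). In case (B) we use the coordinates of (\ref{B}).
Call $v$ and $w$ equivalent if $q_v-q_w$ is constant on $O$. Applying $Y$ twice to this function, we see that
$u_v=u_w$ and $a_v=a_w$ on $O$. Since $\partial_{u_b}$ is tangent to $O$, every bath forms a class by itself.
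Let $M_0$ be the space associated with this partition, and let $M$ be its translate containing the positions of all points of $O$.
Then $O\subset\R\times TM$. Consequently, every $\xi\in\mathcal T$ takes values in $M_0$ on $O$.

We claim that $1_C\in\mathcal T$ for every class $C$. This holds for baths, and the graph is connected.
So it suffices to assume that $1_C\in\mathcal T$ and prove the claim for the classes $D_1,\ldots,D_r$ adjacent to $C$.

In case (A) choose $c\in C$, and choose $w_i\in D_i$ with a neighbour in $C$.
By (\ref{r2}), $\partial_{1_C}a\in\mathcal T$. On $O$ this vector is constant on classes, so it equals
$$
(\partial_{1_C}a_c)(q)\,1_C+\sum_{i=1}^r\Phi_{w_i}(q_{w_i}-q_c)\,1_{D_i},
$$
with $\Phi_{w_i}$ given by (\ref{Phi}). The first term lies in $\mathcal T$, and hence so does the sum over $i$.
The polynomials $\Phi_{w_i}$ have degree at least $2$. Apply Step 3 with $s_i=q_{w_i}-q_c$ and $\eta=-1_C$.
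For $i\neq j$ the function $s_i-s_j=q_{w_i}-q_{w_j}$ is not constant on $O$, because the classes are different.
Therefore $1_{D_i}\in\mathcal T$ for all $i$.

In case (B) let $\mathcal K$ be the space of constant vectors in $\mathcal T$.
Differentiate $a$ successively in the directions $\xi_1,\ldots,\xi_{2k-1}\in\mathcal K$.
By (\ref{B}) the result is a nonzero multiple of the componentwise product $\xi_1\cdots\xi_{2k-1}$,
so this product belongs to $\mathcal K$. Next, on $O$ the vector $\partial_{1_C}a$ is the sum of a function times $1_C$
and the constant vector $\zeta$ given by
$$
\zeta_w=0\quad(w\in C),\qquad \zeta_w=\sum_{v\in C}\kappa_{wv}\quad(w\notin C).
$$
Hence $\zeta\in\mathcal K$, and so $\zeta^{1+l(2k-2)}\in\mathcal K$ for all $l\ge0$.
The entries of $\zeta$ are nonnegative. By polynomial interpolation, a linear combination of these powers equals $1_A$,
where $A=\{w\colon\zeta_w>0\}$. Since $1_A\in\mathcal K\subset M_0$, the set $A$ is a union of classes, and thus $A=D_1\cup\cdots\cup D_r$.

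Now put $\xi=\partial_{1_A}a\in\mathcal T$. Its component $\xi_v$ is constant for $v\notin A$, and is a polynomial in $q_v$
of degree $2k-2$ for $v\in A$. By (\ref{r1}), $\partial_\xi\xi\in\mathcal T$. The components of $\partial_\xi\xi$ vanish outside $A$,
and for $v\in A$ they are polynomials in $q_v$ of degree $4k-5\ge3$.
Choose $w_i\in D_i$. On $O$ we then have $\partial_\xi\xi=\sum_iF_i(q_{w_i})1_{D_i}$, with polynomials $F_i$ that are not affine.
Step 3 with $s_i=q_{w_i}$ and $\eta=1_A$ gives $1_{D_i}\in\mathcal T$ for all $i$. The claim is proved.

\vskip .05in
{\it Step 5.} By the claim and (\ref{br}), the fields $\langle\xi,\nabla_u\rangle$ and $\langle\xi,\nabla_q\rangle$ are tangent to $O$
for all $\xi\in M_0$. So is $Y$. Therefore $O$ is open in $\R\times TM$. The inclusion $a(q)\in M_0$ holds on a nonempty open subset of $M$,
and by analyticity on all of $M$. Thus $M$ is a pattern.

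For every pattern $M'$ the fields (\ref{fam}) are tangent to the affine space $\R\times TM'$, which is therefore a union of orbits.
If $O$ meets this space, it is contained in it, and then $M\subset M'$. It follows that $O\subset\R\times\Omega_M$,
and that $O$ meets no set $\R\times\Omega_{M'}$ with $M'\ne M$.
Hence the sets $\R\times\Omega_M$ partition $\R\times\R^{2n}$, and each of them is a union of orbits that are open in it.
Finally, $\Omega_M$ is obtained from $TM$ by removing finitely many affine subspaces of codimension at least $2$,
so it is nonempty and connected. Thus $\R\times\Omega_M$ is a single orbit. This proves (i).

\vskip .05in
{\it Step 6.} Under the hypothesis of (ii), let $O$ be an orbit that is not open.
By (\ref{br}), not all the vectors $e_v$ belong to $\mathcal T$. So there is a vertex $c$ with $e_c\in\mathcal T$
that has a neighbour $w$ with $e_w\notin\mathcal T$. Let $w_1,\ldots,w_r$ be all the neighbours of $c$.
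Subtracting a multiple of $e_c$ from $\partial_{e_c}a$, we get
$$
\sum_{i=1}^r m_{w_i}^{-1}V''_{w_ic}(q_{w_i}-q_c)\,e_{w_i}\in\mathcal T .
$$
The functions $V''_{w_ic}$ are not affine, and the first possibility in Step 3 is excluded. Hence for some $i\ne j$
and some $\tau\in Z_{ij}$ we have $q_{w_i}-q_{w_j}=\tau$ on $O$. Applying $Y$, we also get $u_{w_i}=u_{w_j}$ on $O$.

As $c$, $i$, $j$ and $\tau$ vary, these pairs of equations define a locally finite family of affine subspaces of $\R^{2n}$ of
codimension $2$, which does not depend on $O$. Let $\Sigma$ be their union. The set $\R\times(\R^{2n}\setminus\Sigma)$
is connected and dense, and it meets only open orbits. So it lies in one orbit, and this is the only open orbit.
Translations in $t$ permute the orbits, so this orbit has the form $\R\times\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Fix a pattern $M$, and write $E=TM$ and $\Omega=\Omega_M$. By Theorem \ref{main}, $\R\times\Omega$ is an orbit.
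In particular, the fields (\ref{fam}) and their brackets span the tangent space of $\R\times E$ at every point of $\R\times\Omega$.

The paths of the process solve the equation
\begin{equation}\label{ode}
z(t)=z(0)+\int_0^tX_0(z(s))\,ds+\sum_{b\in B}\beta_b(t)\,(0,e_b),
\end{equation}
where the $\beta_b$ are nonzero multiples of independent Wiener processes. This equation makes sense for every continuous $\beta$,
and it preserves $E$. A solution on a compact time interval depends continuously on $\beta$, in the uniform norm,
and on its own value at either endpoint. For piecewise linear $\beta$ the curve $(t,z(t))$ stays in one orbit.

Suppose that $z(0)\in\Omega$ and $z(\tau)\in E\setminus\Omega$ for some continuous $\beta$.
Solve (\ref{ode}) backwards from $z(\tau)$, with piecewise linear approximations of $\beta$.
This produces points of the closed set $E\setminus\Omega$ that converge to $z(0)$, which is impossible.
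Hence the process does not leave $\Omega$. Since the invariant sets $\Omega_M$ partition the phase space,
the nonzero restrictions of a steady state to them are, after normalization, steady states. Thus (ii) will follow from (i).

By H\"ormander's theorem (see \cite{Ho} and \cite{IK}), the bracket condition has two consequences.
Every steady state on $\Omega$ has a smooth density, and $P(t,z,dz')=p(t,z,z')\,dz'$ with $p$ smooth
on $(0,\infty)\times\Omega\times\Omega$. By Scheff\'e's lemma, the map $z\mapsto P(1,z,\cdot)$ is
continuous on $\Omega$ in total variation.

Let $\mu$ be a steady state on $\Omega$, and let $S\subset E$ be its support. We show that $S=E$.
Since $\mu$ is invariant and Wiener measure has full support, every solution of (\ref{ode}) that starts in $S$ remains in $S$.
Take $\beta_b(t)=ct/\tau$ on $[0,\tau]$ for one bath $b$, and $\beta=0$ for the others. Letting $\tau\to0$,
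we see that $S$ is invariant under all translations in the variable $u_b$.

Taking $\beta_b'=\gamma_bu_b$ for all $b$, we see that the Hamiltonian flow maps $S$ into itself at positive times.
This flow preserves $H$. It also preserves Lebesgue measure on $E$, since its vector field $(u,a(q))$ has zero divergence on $E$.
The sets $S\cap\{H\le c\}$ have finite measure, so the indicator of $S$ is invariant under the flow up to null sets.

It follows that the indicator of $S$, as a distribution on $E$, is annihilated by the fields $\partial_{u_b}$ and $X_0$.
It is then annihilated by all their brackets, so it is almost everywhere constant on the connected set $\Omega$.
As $\mu$ has a density, this constant is $1$. Since $S$ is closed and $\Omega$ is dense in $E$, we get $S=E$.

We now double the variables. The kernel $Q=P(1,z,\cdot)\otimes P(1,z',\cdot)$ on $\Omega\times\Omega$
maps bounded Borel functions to continuous ones. It preserves the measure $\mu\otimes\mu$, which has full support. Put
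$$
h(z,z')=\lim_{t\to\infty}\|P(t,z,\cdot)-P(t,z',\cdot)\| .
$$
The limit exists because the norm is nonincreasing in $t$. The function $h$ vanishes on the diagonal. It is continuous, because
$$
|h(z,z')-h(y,y')|\le\|P(1,z,\cdot)-P(1,y,\cdot)\|+\|P(1,z',\cdot)-P(1,y',\cdot)\| .
$$
By the Markov property and the convexity of the norm, $h\le Qh$. Hence $(h-c)^+\le Q(h-c)^+$ for every $c$.
The two sides have the same integral with respect to $\mu\otimes\mu$, so they agree almost everywhere.

Fix $c>0$, and let $g$ be the indicator of the set $\{h>c\}$. It is the bounded pointwise limit of the functions
$l\bigl((h-c)^+-(h-c-1/l)^+\bigr)$ as $l\to\infty$, so $Qg=g$ almost everywhere.
The continuous function $Qg$ thus takes only the values $0$ and $1$ on a dense subset of the connected set $\Omega\times\Omega$.
It is therefore constant. Since $g=0$ near the diagonal, the constant is $0$. So the open set $\{h>c\}$ has measure zero,
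and hence it is empty. We conclude that $h\equiv0$.

For every $z\in\Omega$, dominated convergence now gives
$$
\|P(t,z,\cdot)-\mu\|\le\int_\Omega\|P(t,z,\cdot)-P(t,z',\cdot)\|\,\mu(dz')\to0 .
$$
If $\nu$ is any steady state on $\Omega$, then $\nu=\int P(t,z,\cdot)\,\nu(dz)\to\mu$, so $\nu=\mu$. This proves (i).

Finally, let all temperatures equal $T$. By (\ref{conf}), the measure with density $e^{-H/T}$ on $E$ is finite,
and it is concentrated on $\Omega$. The Hamiltonian flow preserves it. Since $e_b\in M_0$, we may integrate by parts in $u_b$ on $E$.
For all $f\in C_0^\infty(\R^{2n})$ this gives
$$
\int_E\Bigl(\frac{T}{m_b}\,\partial_{u_b}^2f-u_b\,\partial_{u_b}f\Bigr)e^{-H/T}\,dz=0 .
$$
Hence the normalized measure is a steady state, and (iii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $\Omega$ be the set from Theorem \ref{main}(ii). It is open, connected and of full measure, and $\R\times\Omega$ is an orbit.
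The preceding proof used (A) or (B) only to obtain these properties of $\Omega$ in $E$. So it applies with $E=\R^{2n}$.

For rotors, apply Theorem \ref{main}(ii) to the periodic potentials on $\R^n$. A nonconstant periodic function is not a polynomial,
so its hypothesis holds. The set $\Omega$ is periodic in $q$, because the open orbit is unique.
Its image in $E=(\R/2\pi\mathbb Z)^n\times\R^n$ has the properties just listed.
On this space the sublevel sets of $H$ are compact and $e^{-H/T}$ is integrable, so the same proof applies.
\end{proof}

\end{document}
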